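\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\feeds}{\trianglerighteq}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\Desc}{\mathit{Desc}}
\newcommand{\safe}{\mathit{safe}}
\newcommand{\gperm}{\mathit{perm}}
\newcommand{\gmark}{\mathit{mark}}
\newcommand{\glink}{\mathit{link}}
\newcommand{\gflush}{\mathit{flush}}
\newcommand{\arc}[1]{\stackrel{#1}{\rightarrow}}

\title{B\"uchi Complementation Beyond Reverse Determinism}
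\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when B\"uchi automata can be complemented with $2^{O(n)}$ states.
Fogarty and Vardi proved this bound for reverse-deterministic automata and for
reverse-deterministic size-change termination (SCT) problems. Later work
obtained $O(4^n)$ for semi-deterministic, finitely ambiguous, and elevator
automata.

We replace these restrictions by a parameter that is defined for every
automaton. A state is \emph{mixed} if one word labels both an accepting and a
non-accepting loop at that state. We prove that, for each fixed $m$,
complementing $n$-state automata with at most $m$ mixed states costs
$\Theta((m+4)^n)$ states. For arbitrary $m\le n-3$ our bounds agree up to a
factor $2^{O(m+1)}$. The case $m=0$ contains all the classes above, and extends
the $O(4^n)$ bound to all countably ambiguous automata. It also shows that the
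earlier $O(4^n)$ constructions are optimal up to a constant factor: an
automaton over five letters that is both reverse-deterministic and
semi-deterministic can require $4^{n-3}$ states. For SCT problems of arity $n$
the corresponding bound is $\Theta((m+3)^n)$.
\end{abstract}

\section{Introduction}\label{Sect:Intro}

Many verification tasks ask whether one $\omega$-regular language is contained
in another. When the languages are given by nondeterministic B\"uchi automata,
the standard solution complements the second automaton, and the size of the
complement dominates the cost. Size-change termination (SCT), introduced by
Lee, Jones, and Ben-Amram \cite{LJB01}, is a task of this kind. It asks whether
every infinite call sequence of a program forces some value to decrease
infinitely often.

For unrestricted automata the cost of complementation is well understood.
Michel proved a factorial lower bound \cite{Mic88}, which Yan raised to roughly
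$(0.76n)^n$ \cite{Yan08}. The rank-based construction of Kupferman and Vardi
\cite{KV01}, refined in \cite{FKV06} and by Schewe \cite{Sch09}, meets Yan's
bound up to a polynomial factor. Automata that arise in applications, however,
are often much easier. Fogarty and Vardi showed that ranks up to $2$ suffice
for reverse-deterministic automata, which gives a complement with $2^{O(n)}$
states. By a separate argument they obtained the same bound for
reverse-deterministic SCT problems \cite{FV12}.

That theorem has since been sharpened and extended. Reverse-deterministic
automata are finitely ambiguous, and Rabinovich complemented finitely ambiguous
automata with $O(5^n)$ states \cite{Rab18}. Li, Vardi, and Zhang lowered this
to $O(4^n)$ \cite{LVZ20,FLTVZ23}. In a second line of work, Blahoudek et al.\
obtained $O(4^n)$ for semi-deterministic automata \cite{BHSST16}, and Havlena
et al.\ obtained it for the larger class of elevator automata \cite{HLLST23};
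see \cite{AHLLM26} for a recent account. The classes in these two lines are
incomparable. We know of no matching lower bound for any of them. The closest
result is the $\Omega(3^n)$ bound of Boker, Kupferman, and Rosenberg for
removing universal branching from B\"uchi automata \cite{BKR10}.

In this paper we show that a single parameter accounts for all of these upper
bounds, and we determine the base of the exponential for each of its values.
Call a state \emph{mixed} if it has an accepting loop and a non-accepting loop
over the same word. For $n\ge m+3$, let $\kappa(n,m)$ be the number of states
needed, in the worst case, to complement an automaton with $n$ states of which
at most $m$ are mixed. We prove that
\[
\tfrac14\,m!\,(m+4)^{n-m-2}\;\le\;\kappa(n,m)\;\le\;2^n+(m+1)\,3^m\,(m+4)^n .
\]
Section~\ref{Sect:Prelim} fixes notation. Section~\ref{Sect:Upper} proves the
upper bound. With $m=0$ it covers all the classes above and, more generally
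than the finitely ambiguous ones, all countably ambiguous automata, for which
we know of no earlier $2^{O(n)}$ bound. No weaker restriction on the number of
accepting runs is available, since an automaton that is not countably ambiguous
has continuum many accepting runs on some word \cite{LP18}.
Section~\ref{Sect:Lower} proves the lower bound over a fixed alphabet. For
$m=0$ the witness is reverse-deterministic, so the exact order of growth in the
theorem of Fogarty and Vardi is $4^n$. In Section~\ref{Sect:SCT} we transfer
both bounds to SCT problems, where the reverse-deterministic case costs
$\Theta(3^n)$. Section~\ref{Sect:Conclusion} discusses what remains open.

\section{Preliminaries}\label{Sect:Prelim}

Size-change graphs carry their labels on arcs, so we place acceptance on
transitions. A \emph{B\"uchi automaton} $\B=\zug{\Sigma,Q,Q^{in},\rho,F}$ has a
finite alphabet $\Sigma$, a finite set of states $Q$, initial states $Q^{in}$,
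a transition function $\rho:Q\times\Sigma\to2^Q$, and a set $F$ of
\emph{accepting transitions}. A transition is a triple $(q,\sigma,q')$ with
$q'\in\rho(q,\sigma)$. The set $\rho(q,\sigma)$ may be empty, and $\rho$
extends to sets and to finite words as usual. The automaton is
\emph{state-based} if $F$ consists of all transitions that leave some set of
\emph{accepting states}. Our complements and our lower-bound witnesses are
state-based, so the bounds hold under either convention.

A finite path is \emph{accepting} if it uses an accepting transition, and an
infinite path is accepting if it does so infinitely often. Paths of length zero
are allowed. A \emph{loop} at $q$ is a path from $q$ to $q$, and a \emph{run}
is an infinite path from an initial state. The language $L(\B)$ consists of the
words that have an accepting run.

We refer to the following classes. An automaton is \emph{reverse-deterministic}
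if every state has at most one predecessor on each letter. It is
\emph{finitely} (\emph{countably}) \emph{ambiguous} if every word has finitely
(at most countably) many accepting runs. It is \emph{semi-deterministic} if
every state reachable from an accepting transition has at most one successor on
each letter. It is an \emph{elevator automaton} if in each strongly connected
component either the internal transitions are deterministic, or all nonempty
loops are accepting, or none is. A reverse-deterministic automaton is finitely
ambiguous, because two runs that have separated cannot meet again.

\subsection{Rank-Based Complementation}

Let $w=\sigma_0\sigma_1\ldots$ and $R_i=\rho(Q^{in},\sigma_0\ldots\sigma_{i-1})$.
The \emph{run DAG} $G_w$ has a node $\zug{q,i}$ on \emph{level} $i$ for each
$q\in R_i$, and an edge from $\zug{q,i}$ to $\zug{q',i+1}$ for each transition
$(q,\sigma_i,q')$. The edge is accepting if the transition is. A \emph{ray} is
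an infinite path in $G_w$, starting on any level. Every ray extends backwards
to a run, so $w\in L(\B)$ iff $G_w$ has an accepting ray.

A rank-based complement guesses a number for every node, such that the numbers
never increase along edges \cite{KV01}. Each ray then settles in one rank. A
local rule prevents accepting rays from settling in an odd rank. Even ranks are
handled by the breakpoint construction of Miyano and Hayashi \cite{MH84}, which
follows a set of paths until none is left and then starts afresh. We borrow
three refinements. Ranks are guessed only after an initial subset phase
\cite{FKV06}. The breakpoint inspects one even rank at a time \cite{Sch09}.
Finally, some nodes are declared safe and are exempt from the breakpoint, as in
\cite{BHSST16}.

\subsection{Size-Change Termination}

An \emph{SCT problem} $L=\zug{H,P,C,\G}$ consists of a finite set $H$ of
functions, pairwise disjoint finite sets of parameters $P(h)$ for $h\in H$, a
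finite set $C$ of calls $c:h\to h'$, and a size-change graph $G_c\in\G$ for
each call \cite{LJB01}. The graph $G_c$ has arcs $x\arc{0}y$ or $x\arc{1}y$
from $P(h)$ to $P(h')$, at most one for each pair $x,y$. The label $1$ records
a strict decrease. The \emph{arity} of $L$ is the largest $|P(h)|$, and $L$ is
\emph{reverse-deterministic} if no parameter has two incoming arcs in one
graph.

A \emph{call sequence} is a word over $C$ in which each call starts at the
function where the previous one ended. A \emph{thread} is a path along the arcs
of consecutive graphs of a call sequence, and it may start at any position.
The set of infinite call sequences is $\Flow(L)$, and $\Desc(L)$ is the set of
those having a thread with infinitely many $1$-arcs. The problem is
\emph{size-change terminating} iff $\Flow(L)\setminus\Desc(L)$ is empty.

\section{Mixed States and Rank-Based Complementation}\label{Sect:Upper}

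The proof in \cite{FV12} uses the fact that the run DAG of a
reverse-deterministic automaton is a forest, in which the number of infinite
branches stabilizes. The constructions of \cite{Rab18,LVZ20,FLTVZ23} first
prune the run DAG to a forest. We keep the whole DAG and choose in it a largest
family of disjoint rays, a standard device in the theory of infinite graphs.
Every ray meets this family infinitely often. It remains to understand when an
accepting ray can meet a non-accepting one infinitely often.

\subsection{Mixed States}

Fix an automaton $\B=\zug{\Sigma,Q,Q^{in},\rho,F}$ with $n$ states.

\begin{defi}
A state $q$ is \emph{mixed} if some word labels both an accepting loop and a
non-accepting loop at $q$. Let $M$ be the set of mixed states. The \emph{mixed
width} of $\B$ is the maximum of $|\rho(Q^{in},u)\cap M|$ over all
$u\in\Sigma^+$.
\end{defi}

The mixed width is at most $|M|$, and $M$ can be computed in polynomial time by
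a search in the product of two copies of $\B$. A mixed state is a special case
of the pattern of two distinct loops over one word, which L\"oding and Pirogov
use to classify ambiguity \cite{LP18}.

\begin{lem}\label{Classes}
If $\B$ is reverse-deterministic, countably ambiguous, semi-deterministic, or
an elevator automaton, then its mixed width is $0$.
\end{lem}
\begin{proof}
Suppose that $q\in\rho(Q^{in},u)$ has an accepting and a non-accepting loop
over $v$. Choosing between the loops independently for each copy of $v$ gives
uncountably many accepting runs on $uv^\omega$. Thus $\B$ is neither countably
ambiguous nor reverse-deterministic. Both loops lie in the component of $q$,
and they diverge at some state. This component therefore contains an accepting
loop, a non-accepting loop, and a nondeterministic choice, which excludes the
other two classes.
\end{proof}

\begin{exa}
Take states $s,p,q$, where $s$ is initial and $p$ is accepting. Let
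$\rho(s,a)=\rho(s,b)=\{s,p\}$ and $\rho(p,a)=\rho(q,b)=\{p,q\}$, with no other
transitions. A run is determined by the moment at which it leaves $s$, so the
automaton is countably ambiguous and has mixed width $0$. It has infinitely
many accepting runs on $a^\omega$, and the component $\{p,q\}$ shows that it is
not an elevator automaton.
\end{exa}

Our complement stores a set $T$ of states, the current positions of the chosen
rays. Storing a rank for every member of $T$ would give the base $2m+4$. To
reach $m+4$, we compute the ranks of the unmixed members from those of the
mixed members, using the following relation.

\begin{defi}
A word $v\in\Sigma^*$ \emph{fixes} $T\subseteq Q$ if every state of $T$ has a
non-accepting loop over $v$. For $p,q\in T$, write $p\feeds_T q$ if some word
that fixes $T$ labels a path from $p$ to $q$.
\end{defi}

The words that fix $T$ include the empty word and are closed under
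concatenation. Hence $\feeds_T$ is a preorder on $T$.

\begin{lem}\label{Spread}
Let $q$ be mixed. A state $p$ is mixed in each of the following cases.
\begin{enumerate}[\rm(1)]
\item There are non-accepting paths from $p$ to $q$ and from $q$ to $p$.
\item $p\feeds_Tq$ and $q\feeds_Tp$ for some $T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Insert each of the two loops at $q$ between the two paths.

(2): Let $v$ and $v'$ witness the two relations. There is a loop at $p$ over
$vv'$ that passes through $q$. If it is non-accepting, apply (1). If it is
accepting, then $p$ is mixed because $vv'$ fixes $T$.
\end{proof}

\subsection{Ranking the Run DAG}

From now on, let $m$ be any upper bound on the mixed width of $\B$.

\begin{defi}\label{Ranking}
Let $R\subseteq Q$ satisfy $|R\cap M|\le m$. A \emph{level ranking with
support} $R$ is a pair $\zug{g,T}$, where $g:R\to\{0,\ldots,2m\}$ and
$T\subseteq R$, such that:
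\begin{enumerate}
\item[(L1)] $g$ is even on $R\setminus M$ and odd on $T\cap M$;
\item[(L2)] for $q\in T\setminus M$ we have
$g(q)=\max\big(\{0\}\cup\{g(a)+1\mid a\in T\cap M,\ q\feeds_Ta\}\big)$.
\end{enumerate}
The states of $T\setminus M$ are \emph{safe}. Say that $\zug{g,T}$
\emph{covers} a level ranking $\zug{g',T'}$ \emph{under} $\sigma$ if the
support of the latter is $\rho(R,\sigma)$ and:
\begin{enumerate}
\item[(C1)] $g'(q')\le g(q)$ for every transition $(q,\sigma,q')$ with
$q\in R$, and the inequality is strict if the transition is accepting and
$g(q)$ is odd;
\item[(C2)] there is a bijection $\lambda:T\setminus M\to T'\setminus M$ such
that every $(q,\sigma,\lambda(q))$ is a non-accepting transition.
\end{enumerate}
\end{defi}

A \emph{certificate} for $w$ is a sequence of level rankings
$\zug{g_i,T_i}_{i\ge\ell}$, for some $\ell\ge1$, with the following properties.
The support of $\zug{g_i,T_i}$ is $R_i$, and it covers $\zug{g_{i+1},T_{i+1}}$
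under $\sigma_i$. Moreover, no ray consists of nodes $\zug{q,i}$ with
$i\ge\ell$ and $q\notin T_i$ that all have the same even rank $g_i(q)$. We show
that the words with a certificate are exactly the rejected words, beginning
with the easier direction.

\begin{lem}\label{Sound}
If $w$ has a certificate, then $w\notin L(\B)$.
\end{lem}
\begin{proof}
Suppose $\alpha$ is an accepting ray. By (C1), its rank is eventually constant
and even. By the last property of a certificate, $\alpha$ is in $T_i$ on
infinitely many levels $i$. By (L1), members of $T_i$ with even rank are safe.
The bijections of (C2) partition the safe nodes into finitely many rays without
accepting edges. Thus $\alpha$ meets one of these rays, $\beta$, infinitely
often in the same state $q\notin M$. Take two such meetings between which
$\alpha$ uses an accepting edge. Between them, $\alpha$ and $\beta$ give an
accepting and a non-accepting loop at $q$ over the same word. This contradicts
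$q\notin M$.
\end{proof}

For the converse, fix $w\notin L(\B)$. At most $n$ rays of $G_w$ can be
pairwise node-disjoint. Let $\alpha_1,\ldots,\alpha_k$ be a pairwise disjoint
family with $k\ge0$ as large as possible, and call these rays \emph{chosen}.
Write $\alpha(i)$ for the state of a ray $\alpha$ on level $i$. For chosen
rays, write $\alpha\Rightarrow\beta$ if $G_w$ has paths from a node of $\alpha$
to a node of $\beta$ that start on arbitrarily high levels. This is a preorder.
For all sufficiently large $\ell\ge1$, the following hold.
\begin{enumerate}[(a)]
\item All chosen rays have started by level $\ell$ and use no accepting edge
from there on. For every $i\ge\ell$, the tuple
$t_i=\zug{\alpha_1(i),\ldots,\alpha_k(i)}$ recurs on infinitely many levels.
\item If a path from $\alpha$ to $\beta$ starts on a level $i\ge\ell$, then
$\alpha\Rightarrow\beta$.
\item If $\alpha\Rightarrow\beta\Rightarrow\alpha$, then no accepting path from
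$\alpha$ to $\beta$ starts on a level $i\ge\ell$.
\end{enumerate}
Here (a) and (b) hold because no ray is accepting and there are finitely many
tuples and pairs. If (c) failed for arbitrarily large $\ell$, it would do so
for one pair $\alpha,\beta$. We could then alternate accepting paths from
$\alpha$ to $\beta$ with paths back to $\alpha$, and obtain an accepting ray.

Fix such an $\ell$ and discard all levels below it. Let $T_i$ be the set of
entries of $t_i$. By (a) and Lemma~\ref{Spread}(1), the states of a chosen ray
are either all mixed or all unmixed, and we call the ray \emph{mixed} or
\emph{unmixed} accordingly. The rays are disjoint, so at most $m$ of them are
mixed.

The relation $\Rightarrow$ depends on the future of $w$, whereas
$\feeds_{T_i}$ depends only on $T_i$. The next lemma connects the two.

\begin{lem}\label{Stable}
For chosen rays $\alpha$ and $\beta$, the truth of
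$\alpha(i)\feeds_{T_i}\beta(i)$ does not depend on $i\ge\ell$. Denote this
relation by $\alpha\feeds\beta$. Then $\alpha\Rightarrow\beta$ implies
$\alpha\feeds\beta$.
\end{lem}
\begin{proof}
Let $i,j\ge\ell$. By (a), there are factors $u$ and $u'$ of $w$ over which the
chosen rays lead, entry by entry and without accepting transitions, from $t_j$
to $t_i$ and from $t_i$ to $t_j$ respectively. If $v$ fixes $T_i$ and labels a
path from $\alpha(i)$ to $\beta(i)$, then $uvu'$ fixes $T_j$ and labels a path
from $\alpha(j)$ to $\beta(j)$.

Now take a path from $\alpha$ to $\beta$ that starts on a level $i\ge\ell$.
Prolong it along $\beta$ to a level $j$ with $t_j=t_i$. The word
$\sigma_i\ldots\sigma_{j-1}$ fixes $T_i$ and labels a path from $\alpha(i)$ to
$\beta(i)$.
\end{proof}

We now rank the chosen rays. On the mixed rays, each equivalence class of
$\Rightarrow$ lies within one equivalence class of $\feeds$, by
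Lemma~\ref{Stable}. Order the $\feeds$-classes linearly in a way that extends
$\feeds$. Within each of them, order the $\Rightarrow$-classes linearly in a
way that extends $\Rightarrow$. Numbering the $\Rightarrow$-classes from the
bottom gives each mixed ray a number $\nu(\alpha)\in\{1,\ldots,m\}$ such that:
\begin{enumerate}[(i)]
\item $\alpha\Rightarrow\beta$ implies $\nu(\alpha)\ge\nu(\beta)$;
\item $\alpha\feeds\beta$ without $\beta\feeds\alpha$ implies
$\nu(\alpha)>\nu(\beta)$;
\item $\nu(\alpha)=\nu(\beta)$ implies
$\alpha\Rightarrow\beta\Rightarrow\alpha$.
\end{enumerate}
Define
\[
r(\alpha)=
\begin{cases}
2\nu(\alpha)-1&\text{if $\alpha$ is mixed,}\\
\max\big(\{0\}\cup\{2\nu(\gamma)\mid\gamma\text{ mixed},\
\alpha\feeds\gamma\}\big)&\text{if $\alpha$ is unmixed.}
\end{cases}
\]

\begin{lem}\label{Monotone}
If $\alpha\Rightarrow\beta$, then $r(\alpha)\ge r(\beta)$.
\end{lem}
\begin{proof}
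If both rays are mixed, this is (i). By Lemma~\ref{Stable} we have
$\alpha\feeds\beta$. For unmixed $\alpha$, the claim then follows from the
definition of $r$ and the transitivity of $\feeds$. In the remaining case
$\alpha$ is mixed and $\beta$ is not. Let $\gamma$ be any mixed ray with
$\beta\feeds\gamma$, so that $\alpha\feeds\gamma$. If $\gamma\feeds\alpha$,
then $\alpha\feeds\beta\feeds\alpha$, and Lemma~\ref{Spread}(2) makes $\beta$
mixed. Therefore (ii) applies, and $2\nu(\gamma)<2\nu(\alpha)-1$. Since also
$0<r(\alpha)$, we get $r(\beta)<r(\alpha)$.
\end{proof}

It remains to extend the ranks from the chosen rays to all nodes.

\begin{lem}\label{Complete}
If $w\notin L(\B)$, then $w$ has a certificate.
\end{lem}
\begin{proof}
For a node $v$, let $b(v)$ be the largest $r(\beta)$ over the chosen rays
$\beta$ reachable from $v$, or $0$ if there is none. The function $b$ does not
increase along edges. By (b) and Lemma~\ref{Monotone}, it equals $r(\alpha)$ on
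each chosen ray $\alpha$. Call $v$ \emph{inner} if $b(v)$ is odd and $v$ is
reachable from a chosen ray $\alpha$ with $r(\alpha)=b(v)$. Put $g(v)=b(v)$ if
$b(v)$ is even or $v$ is inner, and $g(v)=b(v)+1$ otherwise. Then
$0\le g\le2m$, the nodes of odd rank are exactly the inner nodes, and $g$
equals $r(\alpha)$ on each chosen ray $\alpha$. Let $g_i(q)=g(\zug{q,i})$. We
check that $\zug{g_i,T_i}_{i\ge\ell}$ is a certificate.

(L1): Nodes of mixed chosen rays have odd rank, so we need only show that an
inner node $v$ has a mixed state. By (iii), $v$ lies on a path from $\alpha$ to
$\beta$, for mixed rays with $\alpha\Rightarrow\beta\Rightarrow\alpha$. Prolong
this path along $\beta$, back to $\alpha$, and along $\alpha$ until it returns
to the state in which it began. The whole path is non-accepting, by (c) for the
pair $\alpha,\alpha$. Lemma~\ref{Spread}(1) shows that the state of $v$ is
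mixed.

(L2): By Lemma~\ref{Stable}, this is the definition of $r$ on unmixed rays.

(C1): Consider an edge from $v$ to $v'$. If $b(v')<b(v)$, then
$g(v')\le b(v')+1\le g(v)$. If $b(v')=b(v)$, then $v'$ is inner whenever $v$
is, and again $g(v')\le g(v)$. If $g(v)=g(v')$ is odd, the edge lies on a path
between two chosen rays of that rank. By (iii) and (c), it is not accepting.

(C2): The unmixed chosen rays supply the bijections, by (a).

Finally, a ray that avoids all the sets $T_i$ would be disjoint from the tails
of $\alpha_1,\ldots,\alpha_k$, contrary to the maximality of $k$.
\end{proof}

\subsection{The Complement Automaton}

The complement follows the subset construction for a while and then guesses a
certificate.

\begin{defi}\label{CompDef}
The states of $\Comp_m(\B)$ are the sets $R\subseteq Q$ and the tuples
$\zug{g,T,j,O}$, where $\zug{g,T}$ is a level ranking,
$j\in\{0,2,\ldots,2m\}$, and $O\subseteq g^{-1}(j)\setminus T$. The initial
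state is $Q^{in}$, and the accepting states are the tuples with $O=\emptyset$.
The transitions on $\sigma$ are as follows.
\begin{itemize}
\item A set $R$ moves to $\rho(R,\sigma)$, and to every tuple
$\zug{g,T,0,\emptyset}$ with support $\rho(R,\sigma)$.
\item A tuple $\zug{g,T,j,O}$ moves to $\zug{g',T',j',O'}$ when $\zug{g,T}$
covers $\zug{g',T'}$ under $\sigma$, and either
\begin{itemize}
\item $O\ne\emptyset$, $j'=j$, and
$O'=\big(\rho(O,\sigma)\cap (g')^{-1}(j)\big)\setminus T'$, or
\item $O=\emptyset$, $j'=(j+2)\bmod(2m+2)$, and $O'=(g')^{-1}(j')\setminus T'$.
\end{itemize}
\end{itemize}
\end{defi}

\begin{lem}\label{Count}
At most $(m+1)\,3^m\,(m+3)^{|R|}$ tuples have a given support $R$.
\end{lem}
\begin{proof}
Fix one of the $m+1$ values of $j$. A state of $R\setminus M$ is in $T$, or is
in $O$, or is in neither and has one of $m+1$ even ranks. This makes $m+3$
options. A state of $R\cap M$ is in $T$ with one of $m$ odd ranks, or is in
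$O$, or is in neither and has one of $2m+1$ ranks. This makes $3m+2\le3(m+3)$
options, and there are at most $m$ such states. These choices determine $T$,
$O$, and all ranks except those of the safe states, which are then given by
(L2).
\end{proof}

\begin{theorem}\label{Upper}
Let $\B$ be a B\"uchi automaton with $n$ states and mixed width at most $m$.
Then $L(\Comp_m(\B))=\overline{L(\B)}$, and $\Comp_m(\B)$ has at most
$2^n+(m+1)\,3^m\,(m+4)^n$ states.
\end{theorem}
\begin{proof}
The size bound follows by summing Lemma~\ref{Count} over all $R\subseteq Q$.
The runs on $w$ that leave the subset phase correspond to the sequences of
level rankings with supports $R_i$ in which each ranking covers the next. By
Lemmas~\ref{Sound} and~\ref{Complete}, it suffices to show that such a run is
accepting iff no ray stays outside the sets $T_i$ in one even rank.

Suppose the run is not accepting. From some level on, $j$ is constant, $O$ is
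nonempty, and every node of $O$ has a predecessor in the previous $O$. K\"onig's
Lemma yields a ray of rank $j$ outside the sets $T_i$. Conversely, suppose
there is such a ray of rank $j$. If $O$ is empty infinitely often, then at some
level after the ray has started, $O$ is reset for the rank $j$. The ray stays
in $O$ from then on, so $O$ is never empty again, a contradiction.
\end{proof}

For $m=0$ all ranks are $0$, and a tuple is just a support with two disjoint
subsets $T$ and $O$. The relation $\feeds_T$ is then not needed. For $m>0$ it
can be computed by a search in the product of $|T|+1$ copies of $\B$. One can
avoid this search by dropping (L2), which Lemma~\ref{Sound} does not use. The
resulting complement has at most $2^n+(m+1)(3m+4)^n$ states, and its
transitions can be recognized in polynomial time by bipartite matching.

\section{A Matching Lower Bound}\label{Sect:Lower}

In $\Comp_m(\B)$, an unmixed state is unreachable, or safe, or in the
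breakpoint set, or has one of $m+1$ ranks. We now show that every complement
must pay for these $m+4$ options. Following Michel \cite{Mic88} and Yan
\cite{Yan08}, we use an automaton whose letters generate a rich set of
behaviors, and we separate states of the complement by splicing loops. Words
that permute paths and occasionally cut one were used by Kuperberg and
Skrzypczak in a lower bound for determinization \cite{KS15}. Here they serve to
force the breakpoint set, whose necessity in alternation removal was shown in
\cite{BKR10}.

\subsection{The Witness Automata}

\begin{defi}\label{Witness}
Let $m\ge0$ and $N\ge1$. The automaton $\B_{m,N}$ has one initial state $s$,
one accepting state $f$, a set $A$ of $m$ \emph{anchors}, and a set $Z$ of $N$
\emph{cells}. Fix a cell $c^*$, an anchor $a^*$, two generators of $\Sym(Z)$,
and a cycle through all of $A$. The letters act as follows. Each state that is
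not mentioned as a source moves only to itself.
\begin{center}
\begin{tabular}{|c|l|}
\hline
Letter & Transitions\\
\hline
$\mathsf{p}_1,\mathsf{p}_2$ & the cells move according to the two generators\\
$\mathsf{p}_3$ & the anchors move along the cycle\\
$\mathsf{e}$ & $f$ has no successor\\
$\mathsf{x}$ & $c^*\to f$ and $f\to c^*$\\
$\mathsf{y}$ & $a^*\to a^*$, $a^*\to f$, and $f\to a^*$\\
$\mathsf{y}_s$ & $s\to s$ and $s\to f$; $f$ has no successor\\
\hline
\end{tabular}
\end{center}
For $m=0$ we omit $a^*$ and the letters $\mathsf{p}_3$ and $\mathsf{y}$.
\end{defi}

\begin{lem}\label{WitnessMixed}
Every mixed state of $\B_{m,N}$ is an anchor. The automaton $\B_{0,N}$ is
reverse-deterministic, semi-deterministic, and an elevator automaton.
\end{lem}
\begin{proof}
Loops at $s$ never leave $s$, and every nonempty loop at $f$ is accepting. A
path can leave $Z$ only through $f$, so a non-accepting loop at a cell stays in
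$Z$. Each cell has exactly one predecessor on each letter. Tracing backwards,
such a loop is therefore the only path over its word that ends in that cell.
Hence no cell is mixed. For $m=0$, the table shows that no state has two
predecessors on one letter. Only $s$ has two successors, and no other state
reaches $s$.
\end{proof}

For $\pi\in\Sym(Z)$, let $[\pi]$ be a word over $\mathsf{p}_1,\mathsf{p}_2$
that realizes $\pi$. Conjugating $\mathsf{x}$ by such words gives, for each
cell $c$, a word $\mathsf{x}_c$ that acts like $\mathsf{x}$ with $c$ in place
of $c^*$. Conjugating $\mathsf{y}$ by powers of $\mathsf{p}_3$ likewise gives a
word $\mathsf{y}_a$ for each anchor $a$. From these we build the words below,
where $a\in A\cup\{s\}$, $b\in A\setminus\{a\}$, and $c\in Z$. Each begins and
ends with $\mathsf{e}$, so no path over it begins or ends in $f$. We write
$q\arc{1}q'$ for an accepting path and $q\arc{0}q'$ for a non-accepting one.
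The table lists how the paths over each word differ from the default, in which
there is just $q\arc{0}q$ for each $q\ne f$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|}
\hline
Word & Paths\\
\hline
$\gperm(\pi)=\mathsf{e}\,[\pi]\,\mathsf{e}$ &
$c\arc{0}\pi(c)$ replaces $c\arc{0}c$, for every cell $c$\\
$\gmark(c)=\mathsf{e}\,\mathsf{x}_c\,\mathsf{x}_c\,\mathsf{e}$ &
$c\arc{1}c$ replaces $c\arc{0}c$\\
$\glink(a,b)=\mathsf{e}\,\mathsf{y}_a\,\mathsf{y}_b\,\mathsf{e}$ &
$a\arc{1}b$ is added\\
$\gflush(a,c,b)=\mathsf{e}\,\mathsf{y}_a\,\mathsf{x}_c\,\mathsf{y}_b\,\mathsf{e}$ &
$a\arc{1}c$ and $c\arc{1}b$ replace $c\arc{0}c$\\
$\gflush(a,c,-)=\mathsf{e}\,\mathsf{y}_a\,\mathsf{x}_c\,\mathsf{e}$ &
$a\arc{1}c$ replaces $c\arc{0}c$\\
\hline
\end{tabular}
\end{center}

\subsection{Separating Profiles}

A profile describes the information that a complement must remember, apart from
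the breakpoint set.

\begin{defi}
A \emph{profile} $\tau$ consists of an enumeration $a_1,\ldots,a_m$ of $A$ and
a function $\varphi:Z\to\{\bot,\safe,0,\ldots,m\}$. Put $a_{m+1}=s$, let $a_0$
stand for the symbol $-$, and let $Z_j=\varphi^{-1}(j)$. The cells of
$Z_0\cup\cdots\cup Z_m$ are \emph{ranked}. Let $\mu$ be the concatenation of
the words $\gmark(c)$ for all cells with $\varphi(c)\ne\safe$. The
\emph{steps} of $\tau$ are:
\begin{itemize}
\item the \emph{shuffles} $\gperm(\pi)\,\mu$, where $\pi$ fixes every cell
outside $Z_m$;
\item the \emph{flushes} $\gflush(a_{j+1},c,a_j)\,\mu$, where $0\le j\le m$ and
$c\in Z_j$;
\item the \emph{links} $\glink(a_{j+1},a_j)\,\mu$, where $1\le j\le m$.
\end{itemize}
A nonempty sequence of steps is a \emph{sweep} if it satisfies two conditions.
It contains the links for $j=m,\ldots,1$, in this order, as a subsequence. And
for no $j$ is there a path over it that is in $Z_j$ at every step boundary,
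including the first and the last.
\end{defi}

We identify a sequence of steps with the word it spells, keeping its division
into steps. Adding steps before or after a sweep gives a sweep. Let $u_\tau$ be
the concatenation of $\glink(s,a)$ for all anchors $a$ and of $\gflush(s,c,-)$
for all cells with $\varphi(c)\ne\bot$. The set of states reached over $u_\tau$
is
\[
R_\tau=\{s\}\cup A\cup\{c\in Z\mid\varphi(c)\ne\bot\},
\]
and every step of $\tau$ maps $R_\tau$ onto itself.

\begin{lem}\label{Sweeps}
Let $V$ be a sweep of $\tau$.
\begin{enumerate}[\rm(1)]
\item Over $V$, every anchor and every safe cell has a loop, and every cell
with value $\bot$ has an accepting loop.
\item If $i>j\ge1$, there is an accepting path over $V$ from $a_i$ to $a_j$.
\item If $c\in Z_j$, there is an accepting path over $V$ from $a_{j+1}$ to $c$.
If also $j\ge1$, there is a path over $V$ from $c$ to $a_j$.
\item No infinite path over $V^\omega$ from a state of $R_\tau$ is accepting.
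In particular, $u_\tau V^\omega\notin L(\B_{m,N})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds for every single step. For (2), follow the links.

(3): Over any step, a cell of $Z_j$ has a predecessor in $Z_j$ unless the step
flushes that cell. Trace $c$ backwards from the end of $V$. As $V$ is a sweep,
we arrive at a flush of the current cell. A path from $a_{j+1}$ can wait for
this flush, enter the cell, and follow the trace to $c$. Tracing forwards from
the start of $V$ gives the path to $a_j$ in the same way.

(4): Observe the path at step boundaries. If it starts in a safe cell, it stays
there and never visits $f$. Otherwise it moves among the states $a_j$ and the
ranked cells. Give $a_j$ the weight $2j-1$ and the cells of $Z_j$ the weight
$2j$. No step increases the weight, so the weight is eventually constant. It
cannot settle on an even value, because $V$ is a sweep. The path is thus
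eventually in the same $a_j$ at all boundaries, and no step has an accepting
loop at $a_j$.
\end{proof}

For the rest of this section, let $\D$ be a B\"uchi automaton with
$L(\D)\cap L(\B_{m,N})=\emptyset$.

\begin{defi}
A state $p$ of $\D$ is a \emph{$\tau$-state} if:
\begin{enumerate}
\item[(S1)] $p$ is reachable from an initial state over $u_\tau$ followed by
steps of $\tau$;
\item[(S2)] $p$ has an accepting loop over a sweep of $\tau$;
\item[(S3)] $p$ has a loop over a nonempty sequence of shuffles of $\tau$.
\end{enumerate}
\end{defi}

We use the disjointness of the two languages through one observation.
\begin{itemize}
\item[$(*)$] If $p$ satisfies (S1) and has an accepting loop over a word $X$,
then no state of $R_\tau$ has an accepting loop over $X$.
\end{itemize}
Indeed, both automata would otherwise accept $uX^\omega$, where $u$ is the word
given by (S1).

\begin{lem}\label{Disjoint}
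If a state of $\D$ is both a $\tau$-state and a $\tau'$-state, then
$\tau=\tau'$.
\end{lem}
\begin{proof}
Let $p$ be such a state, and let $V$ and $V'$ be the sweeps given by (S2). Up
to symmetry, the profiles can differ in four ways. In each case we find a word
$X$ that contradicts $(*)$, using the paths of Lemma~\ref{Sweeps}.

First, suppose a cell $c\in R_\tau$ has the value $\bot$ in $\tau'$. Then $c$
has an accepting loop over $X=V'$.

Second, suppose $c$ is safe in $\tau$ and ranked in $\tau'$. By (S3), $p$ has a
loop over a nonempty sequence $Y$ of shuffles of $\tau'$. Replacing $Y$ by a
power, we may assume that its permutations multiply to the identity. The steps
of $\tau'$ mark all its ranked cells, so $c$ has an accepting loop over $Y$. It
also has a loop over $V$. Take $X=YV$.

Third, suppose the enumerations of $A$ differ. Then there are anchors $a,b$
such that $a$ has the larger index in $\tau$ and $b$ has the larger index in
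$\tau'$. This gives an accepting loop at $a$, through $b$, over $X=VV'$.

Finally, suppose the enumerations agree, and a cell $c$ has rank $j$ in $\tau$
and rank $j'>j$ in $\tau'$. There is an accepting path from $a_{j+1}$ to $c$
over $V$, a path from $c$ to $a_{j'}$ over $V'$, and a path from $a_{j'}$ to
$a_{j+1}$ over $V$. Take $X=VV'V$.
\end{proof}

\subsection{Counting the States of One Profile}

Fix $\tau$, and put $K=Z_m$ and $k=|K|$. We show that $\D$ needs about $2^k$
states to check that no path stays in $K$ forever.

The \emph{shuffle graph} has the states of $\D$ as vertices. It has an edge
from $p$ to $q$ labeled $\pi\in\Sym(K)$ if $\D$ has a path from $p$ to $q$ over
the shuffle for $\pi$. The \emph{product} of a walk is the product of its
labels, applied from left to right. The products of the closed walks at $p$
form a submonoid, and hence a subgroup, $\Gamma_p$ of $\Sym(K)$. Call a
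strongly connected component $U$ \emph{complete} if every finite sequence of
permutations labels a walk inside $U$. Let $I(U)$ be the set of numbers $t$
with $1\le t\le k/2$ such that, for some $p\in U$, the group $\Gamma_p$ leaves
a $t$-element subset of $K$ invariant.

\begin{lem}\label{Components}\
\begin{enumerate}[\rm(1)]
\item There is a nonempty sequence $z$ of shuffles, with product the identity,
such that every walk labeled $z$ visits a complete component.
\item Every complete component $U$ satisfies
$|U|\ge\sum_{t\in I(U)}\binom kt$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): For each incomplete component, take a sequence that labels no walk inside
it. Let $z_0$ be the concatenation of these sequences, and let $d$ be the
number of states of $\D$. A walk changes component at most $d-1$ times. A walk
labeled $z_0^d$ therefore reads some copy of $z_0$ inside one component, which
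must be complete. Obtain $z$ from $z_0^d$ by appending the shuffle that makes
the product the identity.

(2): Fix $p\in U$. For each $q\in U$, let $\pi_q$ be the product of some walk
from $p$ to $q$. By appending one fixed walk from $q$ back to $p$, we see that
all walks from $p$ to $q$ have their products in the coset $\Gamma_p\pi_q$. In
particular $\pi_q\Gamma_q\pi_q^{-1}\subseteq\Gamma_p$. Hence $\Gamma_p$ itself
has an invariant set of each size in $I(U)$.

Take a sequence of permutations whose prefix products exhaust $\Sym(K)$. It
labels a walk inside $U$, starting in some state $q_0$. If the walk is in $q$
after a prefix with product $\pi$, then
$\Gamma_p\pi_q=\Gamma_p\pi_{q_0}\pi$. Thus every coset has the form
$\Gamma_p\pi_q$, and $|U|$ is at least the index of $\Gamma_p$ in $\Sym(K)$.

We may assume $I(U)\ne\emptyset$. Let $t=\max I(U)$, and let $E$ be a
$\Gamma_p$-invariant set of size $t$. The index is at least $\binom kt$, which
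suffices if $I(U)=\{t\}$. Otherwise there is an invariant set $E'$ with
$1\le|E'|<t$. Both $E$ and $K\setminus E$ have at least $t$ elements, so $E'$
meets one of them, say $W$, in a nonempty proper subset. The group $\Gamma_p$
fixes the pair $(E,E'\cap W)$. Its index is therefore at least the size of the
orbit of this pair under $\Sym(K)$, which is
\[
\binom kt\binom{|W|}{|E'\cap W|}\;\ge\;t\binom kt\;\ge\;
\sum_{t'\in I(U)}\binom k{t'}.\qedhere
\]
\end{proof}

Next we show that invariant sets of every size must occur.

\begin{lem}\label{Many}
If $\D$ accepts $u_\tau V^\omega$ for every sweep $V$ of $\tau$, then $\D$ has
at least $2^k/4$ $\tau$-states.
\end{lem}
\begin{proof}
Let $\psi_1,\ldots,\psi_k$ be the flushes of the cells of $K$. Let $Y$ consist
of the flushes of all other ranked cells, followed by the links for
$j=m,\ldots,1$. With $z$ from Lemma~\ref{Components}, put
\[
V=z\,\psi_1\,z\,\psi_2\cdots z\,\psi_k\,z\,Y .
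\]
The product of $z$ is the identity, so $V$ is a sweep. An accepting run on
$u_\tau V^\omega$ yields a state $p_0$ that satisfies (S1), together with an
accepting loop $\Lambda$ at $p_0$ over a positive power of $V$.

Call a complete component \emph{used} if $\Lambda$ visits it at a step
boundary. We claim that every state $q$ of a used component is a $\tau$-state.
Let $p$ be a state of the component that $\Lambda$ visits at a step boundary.
Condition (S1) holds because shuffles lead from $p$ to $q$. For (S2), go from
$q$ to $p$ by shuffles, finish $\Lambda$, traverse all of $\Lambda$, follow
$\Lambda$ to $p$, and return to $q$ by shuffles. Condition (S3) holds because a
complete component contains an edge. By the choice of $z$ some component is
used, and this settles the case $k\le2$.

Let $k\ge3$, and consider the path that traverses $\Lambda$ exactly $k$ times.
In each displayed copy of $z$, select a step boundary at which this path is in
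a complete component. Let $p_1,\ldots,p_J$ be the states at the selected
boundaries. Between the $i$th and the $(i+1)$st of them, the paths of
$\B_{m,N}$ that are in $K$ at all step boundaries define a partial injection
$\theta_i$ on $K$. At most one cell of $K$ is flushed in this interval, so
$\theta_i$ is undefined on at most one cell. Define $E_1=K$, and let $E_{i+1}$
be the union of the images of $\theta_i(E_i)$ under the elements of
$\Gamma_{p_{i+1}}$. Then $E_i$ is invariant under $\Gamma_{p_i}$, and
$|E_{i+1}|\ge|E_i|-1$.

We claim that $E_J=\emptyset$. If not, we can insert loops of $\D$ over
shuffles at the selected boundaries so that some path of $\B_{m,N}$ is in $K$
at all boundaries from the first selected one to the last. No cell of $K$ is
flushed before or after this range, so the path extends over the whole modified
word. That word has the form $X_1\cdots X_k$, where each $X_i$ labels an
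accepting loop at $p_0$. At two of the $k+1$ cut points of this factorization,
the path is in the same cell of $K$. Between them it forms a loop, which is
accepting because every step marks the cells of $K$. This contradicts $(*)$.

The sizes $|E_i|$ go from $k$ to $0$ and drop by at most one at a time, so they
take every value in between. Every $t$ with $1\le t\le k/2$ thus belongs to
$I(U)$ for some used component $U$. By Lemma~\ref{Components}(2), the used
components together contain at least
\[
\sum_{t=1}^{\lfloor k/2\rfloor}\binom kt\;\ge\;2^{k-1}-1\;\ge\;2^k/4
\]
states.
\end{proof}

\begin{theorem}\label{Lower}
For all $m\ge0$ and $n\ge m+3$, there is a B\"uchi automaton with $n$ states,
at most $m$ of them mixed, such that every B\"uchi automaton for its complement
has at least $\frac14\,m!\,(m+4)^{n-m-2}$ states. It has one initial state, one
accepting state, and at most seven letters.
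\end{theorem}
\begin{proof}
Take $\B_{m,N}$ with $N=n-m-2$, and let $\D$ accept its complement. By
Lemma~\ref{Sweeps}(4), Lemma~\ref{Many} applies to every profile. By
Lemma~\ref{Disjoint}, $\D$ has at least $\frac14\sum_\tau2^{|Z_m|}$ states.
There are $m!$ enumerations of the anchors. Each cell has $m+2$ values that
contribute a factor $1$ and one value that contributes a factor $2$. The sum is
therefore $m!\,(m+4)^N$.
\end{proof}

Theorems~\ref{Upper} and~\ref{Lower} together give the bounds announced in the
introduction.

\begin{cor}\label{Tight}\
\begin{enumerate}[\rm(1)]
\item For $n\ge m+3$, the number $\kappa(n,m)$ is within a factor $2^{O(m+1)}$
of $(m+4)^n$. In particular, $\kappa(n,m)=\Theta((m+4)^n)$ for each fixed $m$.
\item For $n\ge3$, the worst-case size of the complement lies between $4^{n-3}$
and $4^n+2^n$ for each of the following classes: reverse-deterministic,
finitely ambiguous, countably ambiguous, semi-deterministic, and elevator
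automata.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), the inequalities $m!\ge(m/e)^m$ and $(1+4/m)^m\le e^4$ give
$m!\ge e^{-m-4}(m+4)^m$ for $m\ge1$, and this also holds for $m=0$. For (2), the
upper bound follows from Lemma~\ref{Classes} and Theorem~\ref{Upper}. By
Lemma~\ref{WitnessMixed}, the witness $\B_{0,n-2}$ belongs to all five classes.
\end{proof}

\section{Size-Change Termination Revisited}\label{Sect:SCT}

The translation of an SCT problem into an automaton destroys reverse
determinism, because a new thread may start in a parameter that an old thread
also enters. For this reason \cite{FV12} treats SCT problems separately. Late
starts create no mixed states, so our theorems apply directly.

Call a parameter $x\in P(h)$ \emph{mixed} if some finite call sequence from $h$
to $h$ is spanned by two threads from $x$ to $x$, one with a $1$-arc and one
without. There are no mixed parameters if the problem is reverse-deterministic,
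if no parameter has two outgoing arcs in one graph, or if all arcs are labeled
$1$. Ben-Amram and Lee used restrictions of this kind to construct ranking
functions \cite{BL09}.

\begin{theorem}\label{SCT}\
\begin{enumerate}[\rm(1)]
\item Let $L$ be an SCT problem of arity $n$ in which each function has at most
$m$ mixed parameters. Then $\Flow(L)\setminus\Desc(L)$ is accepted by a B\"uchi
automaton with at most $1+|H|\big(1+(m+1)\,3^m\,(m+3)^{n+1}\big)$ states.
\item For $n\ge m+2$ there is such a problem, with one function and at most
seven calls, for which every B\"uchi automaton accepting
$\Flow(L)\setminus\Desc(L)$ has at least $\frac14\,m!\,(m+3)^{n-m-1}$ states.
For $m=0$ this problem is reverse-deterministic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): We use the descent automaton of \cite{LJB01}, with acceptance on
transitions. The states of $\B_L$ are the functions and the parameters, and all
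of them are initial. On a call $c:h\to h'$, the state $h$ moves to $h'$ and to
every parameter of $h'$, and a parameter $x$ moves to $y$ if $G_c$ has an arc
from $x$ to $y$. The accepting transitions are those given by $1$-arcs. Then
$L(\B_L)=\Desc(L)$. No parameter leads back to a function, so the mixed states
are exactly the mixed parameters.

After a nonempty word, the set of reachable states is $\{h\}\cup P(h)$ if the
word is a call sequence ending in $h$, and is empty otherwise. The mixed width
is thus at most $m$. Remove from $\Comp_m(\B_L)$ the set $\emptyset$, the
tuples with empty support, and all unreachable states. By Theorem~\ref{Upper},
what remains accepts $\Flow(L)\setminus\Desc(L)$. It consists of the initial
state, at most $|H|$ other sets, and tuples supported on these sets.
Lemma~\ref{Count} gives the bound.

(2): Let $N=n-m-1$. The parameters of the single function are the states of
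$\B_{m,N}$ other than $s$. There is one call for each letter. Its arcs are the
transitions between these states, labeled $1$ when they leave $f$ and $0$
otherwise. By Lemma~\ref{WitnessMixed}, at most $m$ parameters are mixed, and
the problem is reverse-deterministic for $m=0$.

Every infinite word is a call sequence. An accepting run of $\B_{m,N}$ leaves
$s$ for good, so $L(\B_{m,N})\subseteq\Desc(L)$. An automaton $\D$ for
$\Flow(L)\setminus\Desc(L)$ therefore satisfies the standing assumption of
Section~\ref{Sect:Lower}. Let $\tau$ be a profile that does not use the value
$\bot$, so that $R_\tau$ contains every state except $f$, and let $V$ be a
sweep of $\tau$. An infinite thread in $u_\tau V^\omega$ cannot be in $f$ at
the start of a copy of $V$. By Lemma~\ref{Sweeps}(4) it has finitely many
$1$-arcs, so $\D$ accepts $u_\tau V^\omega$. Summing Lemma~\ref{Many} over
these profiles, as in Theorem~\ref{Lower}, gives $\frac14\,m!\,(m+3)^N$.
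\end{proof}

The automaton that Fogarty and Vardi complement identifies parameters by their
positions. Its language is $\Desc(L')$, where $L'$ is obtained from $L$ by
merging all functions into one, and this merging preserves reverse determinism.
Theorem~\ref{SCT} thus replaces their bound of $2^{O(n)}$ by $3^{n+1}+2$, and
shows that $3^{n-1}/4$ states can be necessary.

\section{Conclusion}\label{Sect:Conclusion}

We have shown that the property of reverse-deterministic automata that makes
complementation cheap is the absence of mixed states. This property is shared
by countably ambiguous automata and by elevator automata, and in each of these
classes the worst-case complement has $\Theta(4^n)$ states. Each mixed state
then raises the base of the exponential by exactly one. For SCT problems, where
every parameter of the current function is reachable, the base is smaller by
one.

Our bounds leave a factor $2^{O(m+1)}$ undetermined. When $m$ is close to $n$,
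the general bounds of \cite{Yan08,Sch09} are sharper, and it would be
interesting to have one estimate that is tight up to a polynomial factor for
all $m$. Our witnesses can have several accepting runs on one word, so the
lower bound does not apply to unambiguous automata.

Finally, our results concern the number of states. They give no lower bound on
the time needed to decide containment or size-change termination, and we have
not implemented the construction. The experiments of \cite{FV12} show that
subsumption is important in practice. A natural next step is to find a
subsumption relation for $\Comp_m(\B)$, and to measure the mixed width of the
termination problems studied there that are not reverse-deterministic.

\end{document}
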